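\documentclass[11pt, reqno]{amsart}

\usepackage[a4paper, top=2cm, bottom=2cm, hmargin=3cm, twoside=false]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true, urlcolor=blue, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ric}{\overline{\operatorname{Ric}}}

\title[A short proof of a Jacobian estimate]{A short proof of the Jacobian estimate for gradient--normal exponential maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 53C21, 53C40}
\keywords{Jacobian estimates, index form, intermediate Ricci curvature, Willmore inequality, Sobolev inequality}

\begin{document}

\begin{abstract}
We give a short proof of the Jacobian estimate of Kwong, Lee, and Ricci for gradient--normal exponential maps, in every codimension and without any curvature hypothesis. The proof applies the index lemma once, to vector fields that are affine in a parallel frame, and does not factor the differential. It shows in addition that the ratio of the Jacobian to its upper bound is nonincreasing along the geodesic. We include the deduction of their quantitative Fenchel--Willmore inequality and their Michael--Simon Sobolev inequality under nonnegative intermediate Ricci curvature.
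\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Both the volume comparison of Heintze and Karcher \cite{HK} and Brendle's Alexandrov--Bakelman--Pucci (ABP) proof of the Michael--Simon inequality \cite{Brendle} depend on an upper bound for the Jacobian of a family of geodesics leaving a submanifold. Kwong, Lee, and Ricci \cite[Theorem~2.5]{KLR} found one bound that serves both purposes and in which the ambient curvature appears through two explicit integrals. The purpose of this paper is to prove their bound by a single index-form comparison.

Let $n,m\ge1$ and $N:=n+m$. Throughout, $(M^N,\overline g)$ is a complete Riemannian manifold with distance $d$, and $\Sigma^n$ is a smooth immersed submanifold, which may have a smooth boundary. Its second fundamental form is $\mathrm{II}(X,Y):=(\overline\nabla_XY)^\perp$, and $H:=\operatorname{tr}\mathrm{II}$. The sign of the curvature tensor is such that $\langle\overline R(X,Y)Y,X\rangle$ is the sectional curvature of an orthonormal pair. A function $u\in C^2(\Sigma)$ determines the gradient--normal exponential maps
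\[
\Phi_t^u:T^\perp\Sigma\longrightarrow M,
\qquad
\Phi_t^u(x,y):=\exp_x(tv),
\qquad
v:=\nabla^\Sigma u(x)+y.
\]
Their Jacobians are taken with respect to the connection metric on $T^\perp\Sigma$. For $r>0$, the contact set $A_r^u$ consists of the pairs $(x,y)$ with $x\notin\partial\Sigma$ such that
\begin{equation}\label{eq:contact}
ru(p)+\frac12d\bigl(p,\Phi_r^u(x,y)\bigr)^2\ge ru(x)+\frac{r^2}{2}|v|^2
\qquad\text{for all }p\in\Sigma.
\end{equation}

Given $(x,y)$, put $\gamma(s):=\exp_x(sv)$, and take a parallel orthonormal frame $E_1,\ldots,E_N$ along $\gamma$ whose first $n$ members span $T_x\Sigma$ at $s=0$. Suppressing the dependence on $u$ and $(x,y)$, we set
\begin{gather*}
c:=\frac1n\bigl(\Delta_\Sigma u(x)-\langle H(x),y\rangle\bigr),
\qquad
\mathcal R_n(s):=\sum_{i=1}^n\bigl\langle\overline R(E_i,\gamma')\gamma',E_i\bigr\rangle(s),
\\
\mathcal B(t):=\int_0^ts\Bigl(1-\frac st\Bigr)\Ric(\gamma',\gamma')\,ds,
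\qquad
\beta(t):=1+ct-\frac tn\int_0^t\Bigl(1-\frac st\Bigr)^2\mathcal R_n(s)\,ds.
\end{gather*}

\begin{theorem}[Jacobian estimate]
\label{thm:main}
Let $(x,y)\in A_r^u$. Then
\begin{equation}\label{eq:main}
\left|\det D\Phi_t^u(x,y)\right|\le t^me^{-\mathcal B(t)}\beta(t)^n
\qquad\text{for }0<t\le r.
\end{equation}
Moreover, on $(0,r)$ the function $\beta$ is positive, and the left-hand side of \eqref{eq:main} divided by the right-hand side is nonincreasing.
\end{theorem}

Inequality \eqref{eq:main} is \cite[Theorem~2.5]{KLR}, with the same hypotheses. The proof given there factors $D\Phi_t^u$ through $D\exp_x$. Pan and Yi \cite{PanYi} had obtained such a factorization by adapting a computation of Cordero-Erausquin, McCann, and Schmuckenschl\"ager \cite{CMS}, and Lee and Wei \cite{LeeWei} used it in the weighted setting. In \cite{KLR}, one propagates the contact condition to earlier times, constructs the factorization, and identifies its tangential block with a Hessian involving the squared distance from $\gamma(t)$. The two factors are then estimated by separate index-form comparisons, one of them combined with the arithmetic--geometric mean inequality. A Riccati argument without the factorization is given in \cite[Proposition~2.11]{KLR}, but it assumes $\Ric\ge0$ and $\mathcal R_n\ge0$ and leads to a weaker bound.

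We instead estimate the logarithmic derivative of the whole Jacobian by the index form, as in the classical method of \cite{HK}. The new point is the choice of comparison fields on $[0,t]$:
\begin{equation}\label{eq:fields}
V_A(s):=
\begin{cases}
\displaystyle\left[\frac st+\frac1{\beta(t)}\Bigl(1-\frac st\Bigr)\right]E_A(s),&1\le A\le n,\\[3mm]
\displaystyle\frac st\,E_A(s),&n<A\le N.
\end{cases}
\end{equation}
With $1+ct$ in place of $\beta(t)$, these would be the usual Jacobi fields of a flat umbilic model. With $\beta(t)$, their index forms add up to exactly the logarithmic derivative of the right-hand side of \eqref{eq:main}, and the theorem follows. The fields $(s/t)E_A$ and $(1-s/t)E_i$ occur separately in \cite{KLR}, one family for each factor; the second also occurs in \cite[Section~4]{Brendle}. For the distance from a point, Kwong \cite{Kwong} earlier used the index lemma to retain weighted curvature integrals.

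Monotonicity statements under curvature lower bounds are proved in \cite{Brendle,KLR,LeeWei,PanYi}. The one in Theorem~\ref{thm:main} appears to be new, and it contains the Riccati estimate of \cite{KLR}; see Remark~\ref{rem:riccati}.

To make the route to the geometric inequalities complete, we also derive Theorems~1.1 and~1.2 of \cite{KLR}. The condition $\Ric_k\ge0$ means that $\sum_{i=1}^k\langle\overline R(e_i,w)w,e_i\rangle\ge0$ whenever $w,e_1,\ldots,e_k$ are orthonormal. By averaging, it implies $\Ric_\ell\ge0$ for $k\le\ell\le N-1$, and so $\Ric\ge0$. For noncompact $M$, the Bishop--Gromov theorem then provides the asymptotic volume ratio
\[
\theta:=\lim_{r\to\infty}\frac{\vol(B_o(r))}{|\mathbb B^N|r^N},
\]
which is the same for all $o\in M$.

\begin{theorem}[Quantitative Fenchel--Willmore inequality \cite{KLR}]
\label{thm:Willmore}
Suppose that $M$ is noncompact, $\Ric_n\ge0$, and $\Sigma$ is closed. Put $\sigma:=H/n$ and $a(x,z):=\langle-\sigma(x),z\rangle$. Then
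\[
\int_\Sigma|\sigma|^n\,d\vol_\Sigma-\theta|\mathbb S^n|
\ge
\frac{|\mathbb S^n|}{|\mathbb S^{N-1}|}
\int_\Sigma\int_{S_x^\perp\Sigma}
\Bigl[a_+^n\bigl(1-e^{-\mathcal B_\infty}\bigr)+a_+^{n-1}\mathcal T_n\Bigr]dS_z\,d\vol_\Sigma.
\]
Here $S_x^\perp\Sigma$ is the unit normal sphere, and $\mathcal B_\infty$ and $\mathcal T_n$ are defined in Section~\ref{sec:Willmore}. Both summands in the bracket are nonnegative.
\end{theorem}

Without the remainder, this was proved for boundaries of domains by Agostiniani, Fogagnolo, and Mazzieri \cite{AFM}. In higher codimension it is due to Ji and Kwong \cite{JiKwong} under a condition depending on $m$, and to Pan and Yi \cite{PanYi} under $\Ric_n\ge0$.

\begin{theorem}[Michael--Simon Sobolev inequality \cite{KLR}]
\label{thm:Sobolev}
Suppose that $n,m\ge2$, $M$ is noncompact, $\Ric_{n-1}\ge0$, and $\Sigma$ is compact. Every positive $f\in C^\infty(\Sigma)$ satisfies
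\begin{equation}\label{eq:Sobolev}
\int_\Sigma\sqrt{|\nabla^\Sigma f|^2+f^2|H|^2}+\int_{\partial\Sigma}f
\ge
n\left(\frac{N|\mathbb B^N|\theta}{m|\mathbb B^m|}\right)^{\frac1n}
\left(\int_\Sigma f^{\frac n{n-1}}\right)^{\frac{n-1}n}.
\end{equation}
\end{theorem}

Brendle \cite{Brendle} proved \eqref{eq:Sobolev} for nonnegative sectional curvature, and Ma and Wu \cite{MaWu} for $\Ric_{\min\{n,m\}-1}\ge0$. We do not revisit the rigidity theorems, diameter estimates, or quadratic-decay extensions of \cite{KLR}.

Section~\ref{sec:Jacobian} contains the entire proof of Theorem~\ref{thm:main}; it uses only the Jacobi equation and the second variation formula for energy. Sections~\ref{sec:Willmore} and~\ref{sec:Sobolev} integrate the estimate to obtain Theorems~\ref{thm:Willmore} and~\ref{thm:Sobolev}.

\section{Jacobian comparison}
\label{sec:Jacobian}

Fix $(x,y)\in A_r^u$ and write $J(t):=|\det D\Phi_t^u(x,y)|$. A prime on a vector field denotes its covariant derivative along $\gamma$. Vector fields need not be perpendicular to $\gamma'$, and $v=0$ is allowed.

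\subsection{The index form on the contact set}

The two lemmas of this subsection are standard in substance; compare \cite{HK} and \cite[Section~4]{Brendle}. We prove them in the form needed here.

The symmetric bilinear form $S:=\nabla_\Sigma^2u-\langle\mathrm{II},y\rangle$ on $T_x\Sigma$ has trace $nc$. Call a continuous, piecewise smooth field $V$ along $\gamma|_{[0,t]}$ \emph{admissible} if $V(0)\in T_x\Sigma$. On admissible fields, define the symmetric form
\[
I_t(V,W):=S\bigl(V(0),W(0)\bigr)
+\int_0^t\Bigl(\langle V',W'\rangle-\bigl\langle\overline R(V,\gamma')\gamma',W\bigr\rangle\Bigr)ds.
\]

\begin{lemma}\label{lem:positive}
If $0<t<r$ and $W\not\equiv0$ is admissible on $[0,t]$ with $W(t)=0$, then $I_t(W,W)>0$.
\end{lemma}

\begin{proof}
Every path $\alpha:[0,r]\to M$ satisfies $d(\alpha(0),\alpha(r))^2\le r\int_0^r|\alpha'|^2$. Hence, by \eqref{eq:contact}, $\gamma$ minimizes
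\begin{equation}\label{eq:action}
u(\alpha(0))+\frac12\int_0^r|\alpha'|^2\,ds
\end{equation}
among piecewise smooth paths from $\Sigma$ to $\gamma(r)$. The second variation of \eqref{eq:action} is $I_r$, so $I_r$ is positive semidefinite on the admissible fields vanishing at $r$. Extending $W$ by zero gives $I_t(W,W)=I_r(W,W)\ge0$.

If equality holds, then $W$ is $I_r$-orthogonal to all these fields. Integration by parts shows that $W$ solves the Jacobi equation on each smooth piece and that $W'$ has no jumps. Thus $W$ is a Jacobi field on $[0,r]$ vanishing on $[t,r]$, and $W\equiv0$.
\end{proof}

\begin{lemma}[Index lemma]\label{lem:index}
We have $J(t)/t^m\to1$ as $t\downarrow0$. If $0<t<r$, then $J(t)>0$, and any admissible fields $V_1,\ldots,V_N$ with $V_A(t)=E_A(t)$ satisfy
\[
(\log J)'(t)\le\sum_{A=1}^NI_t(V_A,V_A).
\]
\end{lemma}

\begin{proof}
For $\xi\in T_{(x,y)}T^\perp\Sigma$, the field $X_\xi(s):=D\Phi_s^u(\xi)$ is a Jacobi field along $\gamma$. The horizontal lift of $E_A(0)$, $A\le n$, gives $X_\xi=E_A+O(s)$, while the vertical vector $E_A(0)$, $A>n$, gives $X_\xi=sE_A+O(s^2)$. Therefore $J(t)/t^m\to1$; in particular, $X_\xi\not\equiv0$ when $\xi\ne0$.

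Differentiating $\nabla^\Sigma u+y$ in the direction $\xi$ gives $\langle X_\xi'(0),b\rangle=S(X_\xi(0),b)$ for $b\in T_x\Sigma$. Integrating by parts, we obtain
\begin{equation}\label{eq:parts}
I_t(X_\xi,W)=\langle X_\xi'(t),W(t)\rangle
\qquad\text{for every admissible }W.
\end{equation}
If $X_\xi(t)=0$, then $I_t(X_\xi,X_\xi)=0$, and Lemma~\ref{lem:positive} forces $\xi=0$. So $J(t)>0$, and there are fields $Y_A=X_{\xi_A}$ with $Y_A(t)=E_A(t)$. The matrix $(\langle Y_A(s),E_B(s)\rangle)$ is the identity at $s=t$, and near $t$ its determinant is a constant multiple of $J(s)$. Hence $(\log J)'(t)=\sum_A\langle Y_A'(t),E_A(t)\rangle$. Finally, Lemma~\ref{lem:positive} and \eqref{eq:parts} give
\[
0\le I_t(V_A-Y_A,V_A-Y_A)=I_t(V_A,V_A)-\langle Y_A'(t),E_A(t)\rangle,
\]
and we sum over $A$.
\end{proof}

\subsection{Proof of the Jacobian estimate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
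Fix $0<t<r$ and put
\[
U_A:=\frac stE_A,
\qquad
Z_i:=\Bigl(1-\frac st\Bigr)E_i,
\qquad
K:=\int_0^t\frac st\Bigl(1-\frac st\Bigr)\mathcal R_n(s)\,ds,
\]
where $1\le A\le N$ and $1\le i\le n$. Differentiating the definitions of $\mathcal B$ and $\beta/t$ gives
\begin{equation}\label{eq:derivatives}
\mathcal B'=\int_0^t\frac{s^2}{t^2}\,\Ric(\gamma',\gamma')\,ds,
\qquad
nt\Bigl(\frac\beta t\Bigr)'=-\frac nt-2K.
\end{equation}
Since $U_A'=E_A/t$ and $Z_i'=-E_i/t$, we have
\[
\sum_AI_t(U_A,U_A)=\frac Nt-\mathcal B',
\quad
\sum_iI_t(U_i,Z_i)=-\frac nt-K,
\quad
\sum_iI_t(Z_i,Z_i)=\frac{n\beta}t.
\]
The last identity and Lemma~\ref{lem:positive} show that $\beta(t)>0$. We may therefore apply Lemma~\ref{lem:index} to the fields \eqref{eq:fields}, which are $V_i=U_i+Z_i/\beta(t)$ for $i\le n$ and $V_A=U_A$ for $A>n$. Using \eqref{eq:derivatives} in the last step, we find
\begin{align*}
(\log J)'
&\le\frac Nt-\mathcal B'-\frac2\beta\Bigl(\frac nt+K\Bigr)+\frac1{\beta^2}\cdot\frac{n\beta}t\\
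&=\frac Nt-\mathcal B'-\frac1\beta\Bigl(\frac nt+2K\Bigr)
=\frac d{dt}\log\left[t^Ne^{-\mathcal B}\Bigl(\frac\beta t\Bigr)^n\right].
\end{align*}
Thus $J/(t^me^{-\mathcal B}\beta^n)$ is nonincreasing on $(0,r)$. Its limit at $0$ is $1$, because $J/t^m\to1$, $\mathcal B\to0$, and $\beta\to1$. This proves \eqref{eq:main} for $t<r$, and continuity gives the case $t=r$.
\end{proof}

\begin{remark}
Let $u\equiv0$, $\partial\Sigma=\varnothing$, and $|y|=1$. Then $(x,y)\in A_r^0$ whenever $r$ is less than the normal cut time, and the Jacobian of the normal exponential map in polar coordinates is $J(t)/t$. In this case \eqref{eq:main} is the quantitative Heintze--Karcher comparison \cite[Corollary~2.7]{KLR}.
\end{remark}

\begin{remark}\label{rem:riccati}
Suppose that $\mathcal R_n\ge0$ on $(0,r)$. Then $1+ct\ge\beta>0$ there, and
\[
\varepsilon(t):=1-\frac{\beta(t)}{1+ct}
=\frac1{n(t^{-1}+c)}\int_0^t\Bigl(1-\frac st\Bigr)^2\mathcal R_n(s)\,ds
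\]
is nondecreasing with values in $[0,1)$. Multiplying the ratio in Theorem~\ref{thm:main} by the positive nonincreasing function $(1-\varepsilon)^ne^{n\varepsilon}$ shows that $Je^{\mathcal B+n\varepsilon}/(t^m(1+ct)^n)$ is nonincreasing. This is the monotone quantity of \cite[Proposition~2.11]{KLR}.
\end{remark}

\section{The quantitative Fenchel--Willmore inequality}
\label{sec:Willmore}

Assume the hypotheses of Theorem~\ref{thm:Willmore} and take $u\equiv0$. Along the geodesic determined by a unit normal $(x,z)$, both $\mathcal R_n$ and $\Ric(\gamma',\gamma')$ are nonnegative. Consequently $\mathcal B(t)$ and
\[
\mathcal H(t):=\frac1n\int_0^t\Bigl(1-\frac st\Bigr)^2\mathcal R_n(s)\,ds
\]
are nonnegative and nondecreasing in $t$. Denote their limits by $\mathcal B_\infty,\mathcal H_\infty\in[0,\infty]$, and set
\[
\mathcal T_n:=\lim_{t\to\infty}e^{-\mathcal B(t)}\min\{\mathcal H(t),a\}
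=e^{-\mathcal B_\infty}\min\{\mathcal H_\infty,a\}.
\]
These are functions of $(x,z)$; in \cite{KLR}, $\mathcal B_\infty$ is written $\mathcal B_{\Ric}(x,z)$. When $n=1$, we read $a_+^{n-1}$ as the indicator function of $\{a>0\}$.

As in \cite[Section~3]{KLR}, we estimate the volume of a large tube. Passing to the limit before separating the remainders shortens the calculation.

\begin{proof}[Proof of Theorem~\ref{thm:Willmore}]
Fix $o\in\Sigma$. A shortest geodesic from $\Sigma$ to a point $q\in B_o(r)$ is normal to $\Sigma$, so $q=\Phi_r^0(x,y)$ for some $(x,y)\in A_r^0$ with $|y|<1$. Write $y=\rho z$ with $|z|=1$. After reparametrizing the geodesic by arclength, Theorem~\ref{thm:main} gives, on $A_r^0$,
\[
|\det D\Phi_r^0(x,\rho z)|
\le r^me^{-\mathcal B(\rho r)}\bigl[1+\rho r\bigl(a-\mathcal H(\rho r)\bigr)\bigr]_+^n,
\]
where $a$, $\mathcal B$, and $\mathcal H$ refer to $(x,z)$. By the area formula,
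\[
\frac{\vol(B_o(r))}{r^N}
\le\int_\Sigma\int_{S_x^\perp\Sigma}\int_0^1
\rho^{m-1}e^{-\mathcal B(\rho r)}
\Bigl[\frac1r+\rho\bigl(a-\mathcal H(\rho r)\bigr)\Bigr]_+^n
d\rho\,dS_z\,d\vol_\Sigma.
\]
For $r\ge1$ the integrand is at most $(1+\max|\sigma|)^n$. Let $r\to\infty$. Dominated convergence and the identity $N|\mathbb B^N|=|\mathbb S^{N-1}|$ yield
\begin{equation}\label{eq:limit}
\theta|\mathbb S^{N-1}|
\le\int_\Sigma\int_{S_x^\perp\Sigma}e^{-\mathcal B_\infty}(a-\mathcal H_\infty)_+^n\,dS_z\,d\vol_\Sigma.
\end{equation}
Since $(a-\mathcal H_\infty)_+^n\le a_+^{n-1}(a-\min\{\mathcal H_\infty,a\})$, the integrand in \eqref{eq:limit} is at most
\[
a_+^n-a_+^n\bigl(1-e^{-\mathcal B_\infty}\bigr)-a_+^{n-1}\mathcal T_n.
\]
Integrating $\langle-\sigma,y\rangle_+^ne^{-|y|^2}$ over $T_x^\perp\Sigma$ in polar and in Cartesian coordinates gives
\[
\int_{S_x^\perp\Sigma}a_+^n\,dS_z
=\frac{\pi^{\frac{m-1}2}\Gamma(\frac{n+1}2)}{\Gamma(\frac N2)}|\sigma|^n
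=\frac{|\mathbb S^{N-1}|}{|\mathbb S^n|}|\sigma|^n.
\]
Substitution in \eqref{eq:limit} proves the theorem.
\end{proof}

\section{The Sobolev inequality under nonnegative intermediate Ricci curvature}
\label{sec:Sobolev}

We combine Theorem~\ref{thm:main} with the ABP construction of \cite[Section~4]{Brendle}. The sign of $\mathcal R_n$ in the next lemma is the observation of \cite[Lemma~4.3]{KLR}.

\begin{lemma}\label{lem:mixed}
If $n\ge2$ and $\Ric_{n-1}\ge0$, then on $A_r^u$ we have $1+cr\ge0$ and $|\det D\Phi_r^u|\le r^m(1+cr)^n$.
\end{lemma}

\begin{proof}
We have $\mathcal B\ge0$, so by Theorem~\ref{thm:main} it suffices to show that $\mathcal R_n(s)\ge0$. This is clear if $v=0$. Otherwise put $w:=\gamma'(s)/|v|$ and $k(e):=\langle\overline R(e,w)w,e\rangle$. The span of $E_1(s),\ldots,E_n(s)$ has an orthonormal basis $e_1,\ldots,e_n$ with $e_2,\ldots,e_n\perp w$. Write $e_1=\cos\vartheta\,w+\sin\vartheta\,\eta$, where $\eta$ is a unit vector perpendicular to $w,e_2,\ldots,e_n$. Then
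\[
\frac{\mathcal R_n(s)}{|v|^2}
=\cos^2\vartheta\sum_{i=2}^nk(e_i)+\sin^2\vartheta\Bigl(k(\eta)+\sum_{i=2}^nk(e_i)\Bigr),
\]
which is nonnegative because $\Ric_{n-1}\ge0$ and $\Ric_n\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Sobolev}]
Since $s\mapsto s^{(n-1)/n}$ is subadditive, we may assume that $\Sigma$ is connected. Put $F:=\int_\Sigma f^{n/(n-1)}$, and define $\kappa\ge0$ so that the left-hand side of \eqref{eq:Sobolev} equals $n\kappa F$. This is the solvability condition for the Neumann problem
\[
\operatorname{div}_\Sigma(f\nabla^\Sigma u)=n\kappa f^{\frac n{n-1}}-|\nabla^\Sigma f+fH|
\quad\text{in }\Sigma,
\qquad
\partial_\nu u=1\quad\text{on }\partial\Sigma,
\]
where $\nu$ is the outward conormal. The source term is Lipschitz, so there is a solution $u\in C^2(\Sigma)$. When $|v|\le1$, the equation gives
\begin{equation}\label{eq:c-bound}
nfc=n\kappa f^{\frac n{n-1}}-|\nabla^\Sigma f+fH|-\langle\nabla^\Sigma f+fH,v\rangle
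\le n\kappa f^{\frac n{n-1}}.
\end{equation}

Fix $0<\delta<1$, and let $\mathcal C_r$ be the set of $q\in M$ such that $\delta r<d(p,q)<r$ for all $p\in\Sigma$. For $q\in\mathcal C_r$, let $x$ minimize $ru+\frac12d(\cdot,q)^2$ on $\Sigma$. Moving inward from a boundary point decreases the first term at rate $r$ and increases the second at a rate less than $r$, so $x\notin\partial\Sigma$. A minimizing geodesic $\gamma:[0,r]\to M$ from $x$ to $q$ minimizes \eqref{eq:action}, and the first variation gives $\gamma'(0)=\nabla^\Sigma u(x)+y$ with $y$ normal. Hence $q=\Phi_r^u(x,y)$ with $(x,y)\in A_r^u$ and $\delta<|v|<1$.

For fixed $x$, the condition $\delta<|v|<1$ confines $|y|^2$ to a subinterval of $[0,1]$ of length at most $1-\delta^2$. As $m\ge2$, these $y$ have volume at most $\frac m2|\mathbb B^m|(1-\delta^2)$. The area formula, Lemma~\ref{lem:mixed}, and \eqref{eq:c-bound} imply
\[
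\vol(\mathcal C_r)\le\frac m2|\mathbb B^m|(1-\delta^2)\int_\Sigma r^m\bigl(1+r\kappa f^{\frac1{n-1}}\bigr)^n.
\]
If $o\in\Sigma$ and $D:=\max_\Sigma d(o,\cdot)$, then $\mathcal C_r$ contains the annulus $\{\delta r+D<d(o,\cdot)<r-D\}$. Dividing by $r^N$ and letting $r\to\infty$, we obtain
\[
\theta|\mathbb B^N|(1-\delta^N)\le\frac m2|\mathbb B^m|(1-\delta^2)\kappa^nF.
\]
Now divide by $1-\delta$ and let $\delta\uparrow1$. The result is $N|\mathbb B^N|\theta\le m|\mathbb B^m|\kappa^nF$, which is equivalent to \eqref{eq:Sobolev}.
\end{proof}

\end{document}
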